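# Limits on the Δ → Nγ Amplitude of Covariant Three-Quark Baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\tilde U(12)$ level-classification scheme, mixing with chiral states raises the width of $\Delta(1232)\to N\gamma$ to 581 keV, still short of the measured 624–720 keV. We examine how far this and any other three-quark mixing can go. Within the scheme we obtain the amplitudes to all orders in the recoil, for arbitrary mixing of the $\mathbf{56}$, $\mathbf{56}'$ and $\mathbf{70}$. A 7% admixture of the $\mathbf{70}$ gives 665 keV. We then allow arbitrary covariant wave functions whose spectators have positive norm. With the spin current, the width is at most $M_\Delta/M_N$ times its non-relativistic value. With the Dirac current, the M1 amplitude is bounded by the elastic form factors of the nucleon. This gives $G_M^*(0)\le 2.02$, against the measured $3.07\pm0.08$. Hence no wave function of this class with point-like quarks can solve the $\Delta\to N\gamma$ puzzle.

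## 1. Introduction

In the covariant level-classification scheme each quark carries all four Dirac components, and the ground-state baryons fill a $\mathbf{364}$-multiplet of $\tilde U(12)$. M. Ishida and S. Ishida [1] mixed the ordinary $\mathbf{56}$ with the chiral $\mathbf{56}'$ and kept the first order in the recoil. They found $\Gamma(\Delta\to N\gamma)$ up to 581 keV, compared with about 380 keV in the non-relativistic quark model (NRQM). A later analysis without mixing gave 516 keV [2].

Dynamical models instead assign about a third of the amplitude to a meson cloud [3]. The closest earlier limit on the valence part is due to Ramalho, Peña and Gross [4]. They applied the Cauchy–Schwarz inequality to the radial overlap of S-wave wave functions (WFs) with a fixed spin structure, and reached at most 69% of the measured amplitude. D waves were later added through particular ansätze (see the review [5]). These results leave open whether other orbital waves or negative-energy components can supply the rest.

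In this paper we first solve the $\mathbf{364}$-multiplet exactly, which closes the gap in the width left in Ref. [1] (result I). We then derive two limits that hold for any orbital waves and Dirac components (results II and III). The main one is III, Eq. (3.12), whose only input is the measured nucleon form factors. For these limits we describe the spectators by a unitary representation of the Lorentz group, an idea taken from the work of Le Yaouanc, Oliver and Raynal on heavy hadrons [6].

Isospin is taken to be exact and the $\Delta$ to be stable. We write $M=0.939$ GeV and $M_\Delta=1.232$ GeV. The rapidity of the nucleon in the $\Delta$ rest frame is $\eta=2\theta$. For a real photon of momentum $q$,
$$e^\eta=r\equiv M_\Delta/M=1.312,\qquad q=M\sinh\eta=0.258\ \text{GeV}. \tag{1.1}$$
Magnetic moments are in nuclear magnetons.

## 2. Flavor-Spinor WF of N and Δ

### 2.1 Chirality basis of the 364-multiplet

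The Dirac matrices are decomposed as $\beta=\rho_3$, $\gamma_5=\rho_1$ and $\boldsymbol\alpha=\rho_1\boldsymbol\sigma$. We call the eigenvectors of $\rho_1$ R and L; parity exchanges them. Coupling quarks 1 and 2 first, the flavor functions are
$$\phi_S=\sqrt{\tfrac13}|1,1\rangle d+\sqrt{\tfrac23}|1,0\rangle u,\quad \phi_1=\sqrt{\tfrac23}|1,1\rangle d-\sqrt{\tfrac13}|1,0\rangle u,\quad \phi_0=|0,0\rangle u. \tag{2.1}$$
The spin functions $\chi_S,\chi_1,\chi_0$ are defined in the same way.

Table I lists all positive-parity states with the quantum numbers of $N$ and $\Delta$. The general states are
$$N=c_aN_a+c_bN_b+c_GN_G,\qquad \Delta=d_a\Delta_a+d_b\Delta_b, \tag{2.2}$$
with real, normalized coefficients. Reference [1] set $c_G=0$.

**Table I.** Each entry is symmetrized in the quarks, added to its mirror image R↔L, and normalized. $E$, $F$, $G$ are the $\mathbf{56}$, $\mathbf{56}'$, $\mathbf{70}$ of Ref. [1].

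| State | Chiralities | Spin-flavor WF | Content |
|---|---|---|---|
| $N_a$ | RRR | $(\chi_1\phi_1+\chi_0\phi_0)/\sqrt2$ | $(E+\sqrt3F)/2$ |
| $N_b$ | RRL | $(\chi_1\phi_1+\chi_0\phi_0)/\sqrt2$ | $(\sqrt3E-F)/2$ |
| $N_G$ | RRL | $(\chi_1\phi_1-\chi_0\phi_0)/\sqrt2$ | $G$ |
| $\Delta_a$ | RRR | $\chi_S\phi_S$ | $(E+\sqrt3F)/2$ |
| $\Delta_b$ | RRL | $\chi_S\phi_S$ | $(\sqrt3E-F)/2$ |

### 2.2 General WF with positive norm

Now let the struck quark carry a Dirac index, and let the spectators belong to an arbitrary Hilbert space $\mathcal K$. This space may contain any orbital motion and any number of gluons. We make three assumptions.

- **(A)** $\mathcal K$ carries a *unitary* representation $U$ of the Lorentz group, including parity.
- **(B)** The rest-frame WFs $\Psi(s)\in\mathbb C^4\otimes\mathcal K$ have the spin and parity of the baryon. The WF of a baryon with rapidity $2\theta$ along $\mathbf n$ is $\Psi(v,s)=e^{\theta\boldsymbol\alpha\cdot\mathbf n}\otimes U(v)\,\Psi(s)$.
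- **(C)** The spectator pair has isospin 0 or 1, and the current is one-body: $J^\mu=3\langle\Psi'|Q\gamma^0\Gamma^\mu|\Psi\rangle$, where $Q$ is the charge of the struck quark.

Write $p=\Psi_0\phi_0+\Psi_1\phi_1$ and $\Delta^+=\Phi_\Delta\phi_S$, and set $\Phi_N=\sqrt2\,\Psi_1$. With $\langle\cdot\rangle_k=\langle\Psi_k|\gamma^0\Gamma^\mu|\Psi_k\rangle$, Eq. (2.1) gives $J_p=2\langle\cdot\rangle_0$ and $J_n=\langle\cdot\rangle_1-\langle\cdot\rangle_0$. It also gives $\langle\phi_S|Q|\phi_1\rangle=-\sqrt2/3$. Therefore
$$J^\mu_p+2J^\mu_n=\langle\Phi_N|\gamma^0\Gamma^\mu|\Phi_N\rangle,\qquad J^\mu_{p\to\Delta}=-\langle\Phi_\Delta|\gamma^0\Gamma^\mu|\Phi_N\rangle. \tag{2.3}$$
The baryon charges require $\|\Phi_N\|=\|\Phi_\Delta\|=1$ at rest.

Thus the part of the nucleon that can turn into a $\Delta$ is the part measured by the Sachs form factors
$$G^d_{E,M}\equiv G^p_{E,M}+2G^n_{E,M}. \tag{2.4}$$

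## 3. Electromagnetic Property

### 3.1 Form of the interaction

We consider two vertices. The Dirac current has $\Gamma^\mu=\gamma^\mu$. The spin current has $Q\Gamma^\mu$ replaced by $\mu_q\,i\sigma^{\mu\nu}q_\nu/2M$, with quark moments $\mu_u$ and $\mu_d$. The vertex of Ref. [1] is the spin current plus a convection term, which has no transverse part in the $\Delta$ rest frame.

Rotations and parity allow two transverse amplitudes. For a nucleon moving along $\mathbf n$ and a $\Delta$ at rest,
$$\mathbf J_\perp=\tfrac i2\,\mu\sinh\eta\;\mathbf n\times\mathbf S+\epsilon\,(\mathsf Q\mathbf n)_\perp . \tag{3.1}$$
Here $\mathbf S$ is the spin $\frac12\to\frac32$ vector operator, normalized by $\langle\frac12|S_z|\frac12\rangle=1$, and $\mathsf Q$ is the symmetric traceless tensor operator. The function $\mu(\eta)$ is the M1 transition moment.

The helicity amplitudes $A_\lambda$ are the matrix elements of $e\,\mathbf J\cdot\boldsymbol\varepsilon/\sqrt{2q}$. The first term of (3.1) contributes to $(A_{3/2},A_{1/2})$ as $(\sqrt3,1)\,e\mu\sqrt q/4M$, and the second in the ratio $1:-\sqrt3$. At the real-photon point, therefore,
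$$|\mu|=\frac{M\,|A_{1/2}+\sqrt3A_{3/2}|}{e\sqrt q}=\sqrt r\,G_M^*(0),\qquad \Gamma=\frac{q^2}{2\pi r}\left(|A_{3/2}|^2+|A_{1/2}|^2\right), \tag{3.2}$$
where $G_M^*$ is the Jones–Scadron form factor [7]. The NRQM amplitudes are
$$A^{NR}_{3/2}=\sqrt3A^{NR}_{1/2}=-\sqrt{\tfrac23}\,(\mu_u-\mu_d)\frac{e\sqrt q}{2M}. \tag{3.3}$$

### 3.2 Magnetic moment

In the $\mathbf{364}$-multiplet the moment operator is $\sum_i\mu_i\sigma_z^{(i)}$. It is symmetric in spin and flavor and does not act on the $\rho$-spin, so it is diagonal in $E,F,G$. The proton value is $(4\mu_u-\mu_d)/3$ for $E$ and $F$, and $(2\mu_u+\mu_d)/3$ for $G$ [1]. Hence
$$\mu_p+\mu_n=\mu_u+\mu_d,\qquad \mu_p-\mu_n=\tfrac13(5-4c_G^2)(\mu_u-\mu_d). \tag{3.4}$$
A $\mathbf{70}$ admixture thus requires larger quark moments. This reduction of the isovector spin matrix element is familiar from representation mixing in current algebra [8].

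### 3.3 Radiative decay in the 364-multiplet

In the scheme of Refs. [1, 2], $A_\lambda=(e\sqrt q/2M)\langle N,\lambda-1|T|\Delta,\lambda\rangle$ with
$$T=r^{-K}\sum_i\mu_i\sigma_-^{(i)}(1+\rho_1^{(i)}),\qquad K=\tfrac12\sum_i\rho_1^{(i)}\sigma_z^{(i)}. \tag{3.5}$$
Here $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, and $r^{-K}$ is the product of the three boosters $\cosh\theta-\rho_1\sigma_z\sinh\theta$. As in those papers, the space-time overlap is set to one.

The operator $T$ is diagonal in the chiralities, so no expansion in $\theta$ is needed. Averaging each sector with its mirror image gives
$$T_{RRR}=r^{-S_z}\sum_i\mu_i\sigma_-^{(i)},\qquad T_{RRL}=r^{-K}\big(\mu_1\sigma_-^{(1)}+\mu_2\sigma_-^{(2)}\big)+r^{K}\mu_3\sigma_-^{(3)},$$
where $S_z$ is the total spin and $K=S_z^{(12)}-S_z^{(3)}$ in the second expression.

Only the isovector part $\mu_i\to\frac12(\mu_u-\mu_d)\tau_3^{(i)}$ contributes. For the pair we use
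$$\sum_{i=1,2}\sigma_-^{(i)}\tau_3^{(i)}=S_-^{(12)}I_3^{(12)}+\tfrac12\big(\sigma_-^{(1)}-\sigma_-^{(2)}\big)\big(\tau_3^{(1)}-\tau_3^{(2)}\big).$$
The flavor matrix elements are
$$\langle\phi_1|I_3^{(12)}|\phi_S\rangle=\tfrac{\sqrt2}3,\qquad \langle\phi_1|\tau_3^{(3)}|\phi_S\rangle=-\tfrac{2\sqrt2}3,\qquad \langle\phi_0|\tau_3^{(1)}-\tau_3^{(2)}|\phi_S\rangle=2\sqrt{\tfrac23}.$$
The results are given in Table II.

**Table II.** Matrix elements of $T$ from $\chi_S\phi_S$, in units of $(\mu_u-\mu_d)/2$.

| Final state | $\lambda=3/2$ | $\lambda=1/2$ |
|---|---|---|
| $N_a$ | $-\frac{2\sqrt2}{\sqrt3}r^{-1/2}$ | $-\frac{2\sqrt2}{3}r^{1/2}$ |
| RRL, $\chi_1\phi_1$ | $-\frac{2}{3\sqrt3}(r^{1/2}+2r^{3/2})$ | $-\frac29(2r^{3/2}+2r^{1/2}-r^{-1/2})$ |
| RRL, $\chi_0\phi_0$ | $-\frac2{\sqrt3}r^{1/2}$ | $-\frac23r^{-1/2}$ |

Combining Tables I and II, we obtain **result I**:
$$\frac{A_{3/2}}{A^{NR}_{3/2}}=\frac{c_ad_a}{\sqrt r}+\frac{d_b\sqrt r}{3}\big[(r+2)c_b+(r-1)c_G\big],$$
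$$\frac{A_{1/2}}{A^{NR}_{1/2}}=c_ad_a\sqrt r+\frac{d_b}{3\sqrt r}\big[(r^2+r+1)c_b+(r-1)(r+2)c_G\big]. \tag{3.6}$$
For $c_G=0$ and to first order in $\theta$, these are the amplitudes of Ref. [1].

(*Without the* $\mathbf{70}$) The amplitudes are linear in $c_ad_a$ and $c_bd_b$, and $|c_ad_a|+|c_bd_b|\le1$. The width is therefore largest at an end point, which is $c_b=d_b=1$. Its value is 581 keV for $\mu_u-\mu_d=2.793$, or 594 keV if (3.4) is used. Higher orders in the recoil do not close the gap.

(*With the* $\mathbf{70}$) Take $d_b=1$, $c_a=0$, $c_b=\sqrt{0.93}$ and $c_G=\sqrt{0.07}$. The measured $\mu_p$ and $\mu_n$ then give $\mu_u=1.935$ and $\mu_d=-1.056$. Both amplitudes and the width agree with experiment (Table III). The orthogonal state $\Delta_a$, identified with $\Delta(1600)$ in Ref. [1], decouples to all orders.

This is a fit with one more mixing angle, and with $\mu_d/\mu_u$ released. It gives E2/M1 $=-0.8\%$, whereas the measured value is $(-2.5\pm0.5)\%$ [9].

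**Table III.** Amplitudes in GeV$^{-1/2}$. The data are those quoted in Ref. [1]; $G_M^*(0)$ follows from (3.2).

| | $A_{3/2}$ | $A_{1/2}$ | $\Gamma$ (keV) | $G_M^*(0)$ |
|---|---|---|---|---|
| NRQM | −0.187 | −0.108 | 376 | 2.30 |
| Ref. [2] | −0.219 | −0.126 | 516 | 2.69 |
| Ref. [1] | −0.236 | −0.126 | 581 | 2.85 |
| Eq. (3.6) | −0.250 | −0.140 | 665 | 3.06 |
| Experiment | −0.255(8) | −0.135(6) | 624–720 | 3.07(8) |

### 3.4 Limit for the spin current

We turn to the general WFs of §2.2. Let the photon move along $+z$ and the nucleon along $-z$. For positive helicity, $\gamma^0\,i\sigma^{\mu\nu}q_\nu\varepsilon_\mu$ equals $\sqrt2\,q\,\beta\sigma_+(1+\rho_1)$ up to a phase. This selects $\sigma_z=-1$ and $\rho_1=+1$, on which the quark booster equals $e^\theta=\sqrt r$. Thus
$$|A_\lambda|=|\mu_u-\mu_d|\frac{e\sqrt{qr}}{2M}\,|t_\lambda|,\qquad t_\lambda=\langle\Phi_\Delta(\lambda)|\beta\sigma_+(1+\rho_1)\otimes U|\Phi_N(\lambda-1)\rangle, \tag{3.7}$$
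where both WFs are now at rest.

Parity commutes with $\sigma_z$ and reverses $\rho_1$. At fixed $\sigma_z$, each chirality therefore carries half of the probability. Since $\|U\|\le1$, the Cauchy–Schwarz inequality gives
$$|t_\lambda|^2\le P^\Delta_\uparrow(\lambda)\,P^N_\downarrow(\lambda-1),$$
where $P_{\uparrow,\downarrow}$ are the spin probabilities of the struck quark. Rotational invariance restricts them as follows.

- In the $\Delta$, $\langle\sigma_z\rangle$ is proportional to $\lambda$ and is at most 1 in modulus. So $P^\Delta_\uparrow(\frac32)\le1$ and $P^\Delta_\uparrow(\frac12)\le\frac23$.
- In the nucleon, the spectators have angular momentum 0 or 1. For $s=\frac12$ these give $\langle\sigma_z\rangle=1$ and $-\frac13$, with no interference. So $p\equiv P^N_\downarrow(\frac12)\le\frac23$, and $P^N_\downarrow(-\frac12)=1-p$.

It follows that $|t_{3/2}|^2+|t_{1/2}|^2\le p+\frac23(1-p)\le\frac89$. By (3.3), $\frac89$ is the NRQM value. Also $\frac12|t_{1/2}+\sqrt3t_{3/2}|\le(|t_{3/2}|^2+|t_{1/2}|^2)^{1/2}$. This gives **result II**:
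$$\Gamma\le\frac{M_\Delta}{M}\,\Gamma^{NR},\qquad G_M^*(0)\le\frac{2\sqrt2}{3}\,|\mu_u-\mu_d| . \tag{3.8}$$
The $SU(6)$ states attain these limits at zero recoil. The proof is unchanged if the factor $\beta$ is dropped, as it is by the unitary conjugation of Ref. [1].

For $\mu_u-\mu_d=2.793$ the limits are 494 keV and 2.63. The solutions of Refs. [1, 2] exceed them. Our solution in Table III exceeds its own limit, $G_M^*(0)\le2.82$.

The only step of the proof that fails for these solutions is $\|U\|\le1$: in (3.5) the product of the two spectator boosters has norm $r>1$. Their excess over (3.8) therefore comes from the non-unitary spectator overlap. With positive-norm spectators, the measured amplitude requires $|\mu_u-\mu_d|\ge3.26$, whatever the mixing.

### 3.5 Limit for the Dirac current

For $\Gamma^\mu=\gamma^\mu$ there is no free quark moment, and the transition can be bounded by nucleon data alone. Fix any rapidity $\eta$. Let $\Phi^{\pm}_j$ be the nucleon WF $\Phi_N$ with spin up along $z$, boosted along $\pm\mathbf e_j$. Define
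$$Y_j=\tfrac12(\Phi_j^+-\Phi_j^-),\qquad V=\alpha_yY_x-\alpha_xY_y .$$
We compute two projections of $V$ and its norm.

By covariance, the elastic matrix elements have the usual form factor decomposition, with spinors $u(v)=(\cosh\theta\,\chi,\ \sinh\theta\,\boldsymbol\sigma\cdot\mathbf n\,\chi)$. A term proportional to $q^\mu$ does not enter the components used below, so current conservation need not be assumed.

(*Projection on the* $\Delta$) Both terms of (3.1) are odd in $\mathbf n$. The quadrupole term cancels in $V$ because $\mathsf Q_{yx}=\mathsf Q_{xy}$. Hence
$$|\langle\Phi_\Delta(\tfrac12)|V\rangle|=|\mu|\sinh\eta . \tag{3.9}$$

(*Projection on the nucleon at rest*) The transverse current is $G_M^d\,u^\dagger(0)\boldsymbol\alpha_\perp u(v)$, at $Q^2=4M^2\sinh^2\theta$. Since $\sigma_y\sigma_x-\sigma_x\sigma_y=-2i\sigma_z$,
$$|\langle\Phi_N(\tfrac12)|V\rangle|=2\sinh\theta\,\big|G_M^d(4M^2\sinh^2\theta)\big| . \tag{3.10}$$

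(*Norm*) The charge density gives $\|\Phi_j^\pm\|^2=\cosh\eta$. The states $\Phi_j^+$ and $\Phi_j^-$ are in their Breit frame, so
$$\langle\Phi_j^-|\Phi_j^+\rangle=g\equiv G_E^d(4M^2\sinh^2\eta),\qquad \|Y_j\|^2=\tfrac12(\cosh\eta-g).$$
Using $\alpha_y\alpha_x=-i\sigma_z$, we have
$$\|V\|^2=\cosh\eta-g+2\,\mathrm{Re}\big[i\langle Y_x|\sigma_z|Y_y\rangle\big].$$

The operator $\sigma_z$ is the $z$ component of the axial current. Its general matrix element is $\bar u'[G_A\gamma^\mu+G_Pq^\mu+G_T(v+v')^\mu]\gamma_5u$. For velocities in the $xy$ plane, only $G_A$ contributes to this component:
$$\langle\Phi_N(v')|\sigma_z|\Phi_N(v)\rangle=G_A\,\chi^\dagger\big[\cosh^2\theta\,\sigma_z+\sinh^2\theta\,(\boldsymbol\sigma\cdot\mathbf n')\sigma_z(\boldsymbol\sigma\cdot\mathbf n)\big]\chi .$$
For $\mathbf n'=-\mathbf n$ the right side is $G_A\cosh\eta$, while the left side is at most $\cosh\eta$ in modulus. Since $\eta$ is arbitrary, $|G_A|\le1$ at every spacelike $Q^2$.

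The four pairs $\mathbf n'=\pm\mathbf e_x$, $\mathbf n=\pm\mathbf e_y$ have the same $Q^2$. With $\sigma_x\sigma_z\sigma_y=-i$, they give $\langle Y_x|\sigma_z|Y_y\rangle=-iG_A\sinh^2\theta$. Therefore
$$\|V\|^2\le\cosh\eta-g+2\sinh^2\theta=2\cosh\eta-1-g . \tag{3.11}$$

The rest-frame vectors $\Phi_\Delta(\frac12)$ and $\Phi_N(\frac12)$ are normalized. They are orthogonal because they have different total spin. Bessel's inequality applied to (3.9)–(3.11) gives **result III**:
$$\boxed{\ \sinh^2\eta\,|\mu(\eta)|^2+4\sinh^2\tfrac\eta2\,\Big[G_M^d\big(4M^2\sinh^2\tfrac\eta2\big)\Big]^2\le2\cosh\eta-1-G_E^d\big(4M^2\sinh^2\eta\big)\ } \tag{3.12}$$
It holds at every photon virtuality, with $\cosh\eta=(M^2+M_\Delta^2+Q^2)/2MM_\Delta$. As a check, a free Dirac particle has $G_E=G_M=1$ and $\mu=0$, and gives equality.

(*Comparison with experiment*) At the real-photon point, $\cosh\eta=1.0371$ and $\sinh\eta=0.2749$. Kelly's fit to the elastic data [10] gives
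$$G_E^d(0.267\ \text{GeV}^2)=0.513+2(0.054)\simeq0.622,$$
$$G_M^d(0.065\ \text{GeV}^2)=2.313-2(1.557)\simeq-0.80 .$$
Then (3.12) reads $0.0756\,|\mu|^2\le0.405$, that is,
$$|\mu|\le2.31,\qquad G_M^*(0)\le2.02 . \tag{3.13}$$
This is 66% of the measured amplitude, and 43% of the measured M1 width.

The conclusion is insensitive to the input. Lowering $G_E^d$ to 0.60 and dropping the $G_M^d$ term gives $G_M^*(0)\le2.19$. To allow 3.07, one would need $G_E^d\le0.09$ in place of 0.62.

A common quark form factor $0<f(Q^2)\le1$ with $f(0)=1$ does not help. Dividing it out increases both $G_E^d$ and $|G_M^d|$, which only strengthens the limit.

(*Anomalous quark moment*) Let $\Gamma^\mu=\gamma^\mu+\kappa\,i\sigma^{\mu\nu}q_\nu/2M$. The measured $G_E^d$ now differs from the overlap $g=\langle\Phi_z^-|\Phi_z^+\rangle$ by a term of modulus $|\kappa|\sinh\eta\,|\langle\Phi_z^-|\gamma^z|\Phi_z^+\rangle|$.

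The parity-even and parity-odd parts of $\Phi_z^\pm$ have squared norms $\frac12(\cosh\eta\pm g)$. The matrix $\gamma^z$ is unitary and connects only opposite parities. Hence
$$G_E^d\le g+|\kappa|\sinh\eta\,\sqrt{\cosh^2\eta-g^2}.$$
Applying (3.9) and (3.11) to the Dirac part, and (3.8) to the spin part, gives
$$G_M^*(0)\le\frac{\sqrt{2\cosh\eta-1-g}}{\sqrt r\,\sinh\eta}+\frac{2\sqrt2}{3}|\kappa| . \tag{3.14}$$

Suppose $|\kappa|\le0.5$. The upper limit on $G_E^d$ increases with $g$ for $g\le0.49$, and is at most 0.616 there. So the data require $g>0.49$, and (3.14) gives $G_M^*(0)<2.90$. The measured amplitude therefore needs $|\kappa|>0.5$, for every WF.

(*Static models*) In bag and potential models, the moment operator is $m_z=\frac12(x\alpha_y-y\alpha_x)$, and $m_z^2=\frac14(x^2+y^2)$. The density of a spin-$\frac12$ state is spherical, so $\|m_z\Phi_N\|^2=\frac16(r_p^2+2r_n^2)$, where $r_{p,n}^2$ are the mean square charge radii. The same two projections give
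$$|\mu|^2+(\mu_p+2\mu_n)^2\le\tfrac23M^2(r_p^2+2r_n^2). \tag{3.15}$$
With $r_p=0.841$ fm and $r_n^2=-0.1155$ fm$^2$ [9], this is $|\mu|\le2.47$, against the measured 3.52.

The constant in (3.15) is optimal if no further conditions are placed on $\Phi_N$ and $\Phi_\Delta$. To see this, take spectators of spin 1. Combine an S wave and a D wave, with probabilities $\frac23$ and $\frac13$, so that the projections of the spectator and quark spins along $\hat{\mathbf x}$ are $(+1,-\frac12)$ or $(-1,+\frac12)$ at every point $\mathbf x$.

The operator $\mathbf x\times\boldsymbol\alpha$ flips the quark spin along $\hat{\mathbf x}$, giving total projection $\pm\frac32$. So $m_z\Phi_N$ has pure spin $\frac32$, and choosing $\Phi_\Delta\propto m_z\Phi_N$ gives equality. We do not claim that (3.12) is attained at the physical recoil.

## 4. Concluding Remarks

We have obtained the $\Delta\to N\gamma$ amplitudes of the full $\mathbf{364}$-multiplet in closed form. A small $\mathbf{70}$ admixture reproduces the nucleon moments, both helicity amplitudes and the width, though not the E2/M1 ratio. Result II shows that this success, like that of Ref. [1], relies on a spectator overlap that is not unitary.

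When the spectators have positive norm, no choice of orbital waves or chiral components lets point-like quarks supply more than two thirds of the M1 amplitude. This follows from the measured nucleon form factors and needs no ansatz for either WF. The number is close to the 69% of Ref. [4], but the hypotheses differ: that work has fitted anomalous quark moments and S-wave WFs, while (3.13) has the Dirac current and arbitrary WFs.

The limits rest on assumptions (A)–(C). They do not cover two-body currents, Bethe–Salpeter amplitudes with pair terms, or impulse currents prescribed only in a special frame [11]. The missing strength must come from such effects or from anomalous quark moments, for which (3.14) gives a lower limit.
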